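\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaone}{Theorem A1}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Flux}{Flux}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Gluing special Lagrangians in all dimensions]{Gluing asymptotically cylindrical Calabi--Yau manifolds and special Lagrangians in all dimensions}
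\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that matching asymptotically cylindrical Calabi--Yau $n$-folds, and matching special Lagrangians in them, can be glued for every $n\ge2$. The gluing map is an open embedding on relatively compact open subsets of the moduli space, and it produces every special Lagrangian in the right homology class that is weakly close to the given pair. Gluing was previously known under a hypothesis on the ambient manifolds. We show that this hypothesis is true for $n\le3$ and false for $n\ge4$. Our main tool is an existence theorem for Calabi--Yau structures near $SU(n)$ structures with small torsion.
\end{abstract}
\maketitle

\section{Introduction}
Let $(\Omega,\omega)$ be a Calabi--Yau structure on a manifold of complex dimension $n$. An $n$-dimensional submanifold is \emph{special Lagrangian with phase $\theta$} if $\omega$ and $\Im(e^{-i\theta}\Omega)$ vanish on it. Such submanifolds were introduced by Harvey and Lawson \cite{HL}, who showed that they are calibrated by $\Re(e^{-i\theta}\Omega)$. This paper concerns their behaviour when the ambient manifold has a long cylindrical neck.

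Two asymptotically cylindrical Calabi--Yau manifolds $M_1$ and $M_2$ with the same limit can be joined to form a closed manifold $M^T$ with a neck of length $2T$. Cutting off the two structures gives closed forms $\gamma_T(\Omega)$ and $\gamma_T(\omega)$ on $M^T$. Matching asymptotically cylindrical special Lagrangians $L_i\subset M_i$, which we always take with phase zero, similarly give a closed submanifold $L^T$. Talbot \cite[Theorems A and B]{T} proved that $L^T$ can be perturbed to a special Lagrangian, and that the resulting map of moduli spaces is a local diffeomorphism, under the following assumption \cite[Hypothesis 4.1]{T}.
\begin{itemize}
\item[(AG)] For large $T$ there is a Calabi--Yau structure $(\Omega^T,\omega^T)$ on $M^T$, exponentially close to $(\gamma_T(\Omega),\gamma_T(\omega))$, such that $[\Im\Omega^T]=[\Im\gamma_T(\Omega)]$ and $[\omega^T]$ is a positive multiple of $[\gamma_T(\omega)]$.
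\end{itemize}
He obtained (AG) for $n=3$ from $G_2$ geometry \cite{T3}, and doubted it for larger $n$. Our first result needs no such assumption.

\begin{thma}[Theorems \ref{thm:ambient} and \ref{thm:glue}]
Let $M_1$ and $M_2$ be matching asymptotically cylindrical Calabi--Yau $n$-folds, $n\ge2$. For large $T$ there is a form $\Omega^T$, exponentially close to $\gamma_T(\Omega)$, such that $(\Omega^T,\gamma_T(\omega))$ is a Calabi--Yau structure. If $L_1$ and $L_2$ are matching special Lagrangians with $L^T$ connected, then for large $T$ an exponentially small perturbation $\cG_T(L_1,L_2)$ of $L^T$ is special Lagrangian, with exponentially small phase.
\end{thma}

The Calabi--Yau structure does not depend on the pair $(L_1,L_2)$, and there is no restriction on holonomy or on the cross-section. For any one pair we can make the phase zero by rotating $\Omega^T$. If $L^T$ is disconnected, the theorem applies to each component. The first assertion follows from a general perturbation result.

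\begin{thmaone}[Theorem \ref{thm:torsion}]
Let $(\Omega,\omega)$ be an $SU(n)$ structure of bounded geometry on a closed manifold, with $d\omega=0$. If $d\Omega$ is small, with a threshold polynomial in the inverse volume and the spectral gap of the Hodge Laplacian, then there is a nearby $\Omega'$ such that $(\Omega',\omega)$ is a Calabi--Yau structure.
\end{thmaone}

We then describe the gluing map globally, and identify its image.

\begin{thmb}[Theorem \ref{thm:B}]
Let $\cU$ be a relatively compact open set of matching pairs with $L^T$ connected. For large $T$, $\cG_T$ is a diffeomorphism from $\cU$ onto an open set of special Lagrangians in $M^T$. Suppose that $T_j\to\infty$ and that $L'_j$ are special Lagrangian integral cycles, homologous to $L^{T_j}$, which converge as currents on compact subsets of $M_1$ and $M_2$ to a pair in $\cU$. Then $L'_j\in\cG_{T_j}(\cU)$ for large $j$.
\end{thmb}

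Nothing is assumed here about the regularity of $L'_j$ or its behaviour in the neck. Finally, we decide when (AG) holds, and show that the phases in Theorem A cannot be avoided.

\begin{thmc}[Proposition \ref{prop:low} and Theorem \ref{thm:counter}]
If $n$ is $2$ or $3$, then \textup{(AG)} always holds, and for the structure it provides all the phases vanish. For every $n\ge4$ there is a matching pair $(M_1,M_2)$ for which \textup{(AG)} is false. In this example there are six special Lagrangians of phase zero which cannot be glued with a common phase for any Calabi--Yau structure exponentially close to the patched forms.
\end{thmc}

Theorem A1 is an analogue of Joyce's existence theorems for $G_2$ and $\mathrm{Spin}(7)$ structures \cite{J}. We borrow from the $\mathrm{Spin}(7)$ case the idea of perturbing by an eigenform of the Hodge star. Through Joyce's theorems, Chan \cite{Chan} obtained a small torsion result for $n=3$, and Doi and Yotsutani glued threefolds \cite{DY3} and simply connected fourfolds with $\hat A=2$ \cite{DY4}. For $n=2$, gluing was carried out by Chen and Chen \cite{CC}. In general dimension, the closest results we know are the unobstructedness theorems of Bogomolov, Tian \cite{Tian} and Todorov \cite{Tod} and of Goto \cite{Goto}, the stability theorem of Streets and Tian \cite{ST}, and the smoothing theorem of Kawamata and Namikawa \cite{KN}. The first two kinds of result start from an exact Calabi--Yau structure on the closed manifold, and the last says nothing about metrics. As in the unobstructedness theorems, our proof rests on the fact that the error term is exact.

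For submanifolds we use the deformation theory of McLean \cite{McL}, extended to cylindrical ends in \cite{SaT,T}, and Hitchin's flux coordinates \cite{Hit}. The latter replace the derivative computations of \cite{T}. Bera \cite{Bera} has glued asymptotically cylindrical associatives, and Imagi \cite{Im} has proved uniqueness results for a different gluing of calibrated submanifolds.

Section \ref{sec:acyl} sets up the patching, and Section \ref{sec:CY} glues the ambient structures. Section \ref{sec:SL} treats the moduli space of matching pairs. The gluing map is constructed in Section \ref{sec:map} and studied in Section \ref{sec:B}. Section \ref{sec:counter} contains the counterexample.

\section{Asymptotically cylindrical geometry}\label{sec:acyl}
\subsection{Norms}
We write $\|\cdot\|_k$ for the $C^{k,1/2}$ norm. All our families of closed manifolds have injectivity radius bounded below and each derivative of curvature bounded above, so local Schauder estimates hold uniformly. Let $H$ be harmonic projection, $G$ the Green operator, and $\mu$ the least positive eigenvalue of the Hodge Laplacian on forms of all degrees. Put
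\[\Lambda=1+\Vol^{1/2}(1+\mu^{-1}).\]
The estimate $\|u\|_{k+2}\le C_k(\|\Delta u\|_k+\|u\|_{L^2})$ gives
\begin{equation}\label{eq:green}
\|Gu\|_{k+2}+\|Hu\|_{k+2}\le C_k\Lambda\|u\|_k .
\end{equation}
A quantity depending on $T$ is \emph{exponentially small} if, for some $\delta>0$, each of its norms $\|\cdot\|_k$ is $O(e^{-\delta T})$. Multiplication by a power of $T$ preserves this property.

\subsection{Asymptotically cylindrical manifolds and their patching}
An \emph{$SU(n)$ structure} is a pair of forms $(\Omega,\omega)$ equivalent at each point to $(dz_1\wedge\dots\wedge dz_n,\sum dx_j\wedge dy_j)$. It is a \emph{Calabi--Yau structure} if both forms are closed.

\begin{defin}
Connected Calabi--Yau manifolds $M_1$ and $M_2$ form a \emph{matching pair} if, outside compact sets, they are identified with $[0,\infty)\times N$ and $(-\infty,0]\times N$ respectively, where $N$ is closed and connected, and the following holds. Both structures converge, exponentially with all derivatives, to the same translation invariant Calabi--Yau structure $(\tilde\Omega,\tilde\omega)$ on $\R\times N$, with metric $dt^2+g_N$.
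\end{defin}

We form $M^T$ from $\{t\le T+1\}\subset M_1$ and $\{t\ge-T-1\}\subset M_2$ by identifying $t$ on $M_1$ with $t-2T$ on $M_2$. Its neck is $[0,2T]\times N$. Any compact subset of $M_i$ is a subset of $M^T$ for large $T$.

Fix a cutoff function $\chi_T=\chi(|t|-T)$ equal to $0$ for $|t|\le T-2$ and to $1$ for $|t|\ge T-1$. For an exponentially decaying form $\phi$ on an end, put $\cJ\phi=\int_{\pm\infty}^t\iota_{\partial_t}\phi\,dt$. On any half-cylinder on which $\phi$ is closed, $d\cJ\phi=\phi$. Given closed forms $\phi_i$ on $M_i$ with common limit $\tilde\phi$, the forms
\[\hat\phi_i=\phi_i-d\big(\chi_T\cJ(\phi_i-\tilde\phi)\big)\]
equal $\tilde\phi$ for $|t|\ge T-1$. They therefore define a closed form $\gamma_T(\phi)$ on $M^T$.

\begin{defin}
A family of Calabi--Yau structures $(\Omega^T,\omega^T)$ on $M^T$ is \emph{admissible} if it differs from $(\gamma_T(\Omega),\gamma_T(\omega))$ by an exponentially small amount and $[\omega^T]=c_T[\gamma_T(\omega)]$ with $c_T>0$.
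\end{defin}
Comparing volumes shows that $c_T-1$ is then exponentially small.

\subsection{Asymptotically cylindrical submanifolds and their patching}
A properly embedded submanifold $L_i\subset M_i$ is \emph{asymptotically cylindrical with cross-section $K\subset N$} if, outside a compact set, it is the graph over $\R\times K$ of a normal field decaying exponentially with all derivatives. Here graphs are taken using the metric of the cylinder, and $K$ may be empty or disconnected. We say that $L_1$ and $L_2$ \emph{match} if they have the same cross-section. Multiplying the normal fields by $1-\chi_T$ then gives a closed submanifold $L^T\subset M^T$, whose inclusion we call $f$. A \emph{smooth family} of matching pairs is one whose parametrisations, their limits, and the decaying remainders depend smoothly on the parameter, the remainders in all weighted H\"older norms of one fixed rate.

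\begin{lem}\label{lem:gap}
For metrics uniformly equivalent to the patched ones, $\Lambda(M^T)$ and $\Lambda(L^T)$ are bounded by a power of $T$.
\end{lem}
\begin{proof}
The volumes are $O(T)$. As in \cite{Dod}, $\mu^{-1}$ is the least $C$ such that every exact form $\phi$ has a primitive $\psi$ with $\|\psi\|_{L^2}^2\le C\|\phi\|_{L^2}^2$. Stretching the neck gives a diffeomorphism from a fixed $M^{T_0}$ to $M^T$ with bi-Lipschitz constant $O(T)$, and this changes $L^2$ norms by at most a power of $T$. The same applies to $L^T$.
\end{proof}
Sharp eigenvalue bounds are due to Langlais \cite{Lan}. The next lemma refines \cite[Lemma 2.15]{T}.

\begin{lem}\label{lem:patch}
\begin{enumerate}[(i)]
\item The form $\gamma_T(\omega)\wedge\Im\gamma_T(\Omega)$ is exact.
\item For matching special Lagrangians, $f^*\gamma_T(\omega)$ and $f^*\Im\gamma_T(\Omega)$ are exact and exponentially small.
\item Given also an admissible family, there is an exponentially small one-form $\lambda$ on $L^T$, determined by the pair, with $d\lambda=f^*\omega^T$. In a smooth family of pairs, $\lambda$ is smooth in the parameter, and its first derivative is exponentially small, locally uniformly.
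\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi$ be $\omega$ or $\Im\Omega$, and let $f_1$ and $\hat f_1$ parametrise $L_1$ and its cutoff. Since $f_1^*\psi_1=0$, the homotopy formula for the straight-line homotopy of normal fields gives $\hat f_1^*\hat\psi_1=d\zeta$. Here $\zeta$ is explicit, decays exponentially and is supported in $t\ge T-2$. It is closed for $t\ge T-1$, because $\tilde\psi$ vanishes on $\R\times K$. Hence $\zeta-d(\chi_{T+1}\cJ\zeta)$ is an exponentially small primitive supported in $T-2\le t\le T$. Adding the corresponding form from $L_2$ proves (ii).

The same argument proves (i). Indeed $\omega_1\wedge\Im\Omega_1=0$, so $\hat\omega_1\wedge\Im\hat\Omega_1$ also has a primitive with the properties of $\zeta$.

For (iii), let $\lambda^0$ be the primitive of $f^*\gamma_T(\omega)$ just constructed, and put
\[\lambda=c_T\lambda^0+f^*d^*G\big(\omega^T-c_T\gamma_T(\omega)\big).\]
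The estimates follow from \eqref{eq:green} and Lemma \ref{lem:gap}, and from differentiating the formula for $\lambda^0$ in the parameter.
\end{proof}

\section{Gluing Calabi--Yau structures}\label{sec:CY}
\subsection{Structures with small torsion}
\begin{thm}[Theorem A1]\label{thm:torsion}
Let $n\ge2$ and let $B_0,B_1,\dots$ be positive constants. There are $\epsilon_0>0$ and constants $C_k$ with the following property. Let $(\Omega,\omega)$ be an $SU(n)$ structure on a closed manifold with $d\omega=0$, injectivity radius at least $B_0^{-1}$, and $|\nabla^j\mathrm{Rm}|+|\nabla^jd\Omega|\le B_j$ for all $j$. If
\[\epsilon:=\|d\Omega\|_{C^2}\le\epsilon_0\Lambda^{-3},\]
then there is a smooth $\Omega'$ such that $(\Omega',\omega)$ is a Calabi--Yau structure and
\[\|\Omega'-\Omega\|_{k+1}\le C_k\big(\|d\Omega\|_k+\Lambda\|d\Omega\|_0\big)\qquad\text{for all }k\ge0.\]
\end{thm}

We shall use the bundles
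\[V=\{\alpha\in\textstyle\bigwedge^{n-1,1}:\omega\wedge\alpha=0\},\qquad W=\{\beta\in\bigwedge^{n,1}\oplus\bigwedge^{n-1,2}:\omega\wedge\beta=0\}.\]
Let $\Pi_V$ be the orthogonal projection onto $V$, and $\pi$ the orthogonal projection of complex $(n+1)$-forms onto $W^\perp$. Extend the Hodge star complex linearly. By Weil's formula \cite[Proposition 1.2.31]{Huy}, it acts on $V$ as the scalar $c=(-1)^{n(n+1)/2}i^{n-2}$, and it acts as $-c$ on
\begin{equation}\label{eq:minus}
\textstyle\bigwedge^{n,0}\ \oplus\ \big(\omega\wedge\bigwedge^{n-2,0}\big)\ \oplus\ \bigwedge^{n-2,2}_{\mathrm{prim}}.
\end{equation}

We also need approximate K\"ahler identities. As $d\omega=0$, the intrinsic torsion is a linear function of $d\Omega$: the $(n-1,2)$ part of $d\Omega$ gives the Nijenhuis tensor, hence $\nabla J$, and the $(n,1)$ part gives the rest. Let $\partial$ and $\bar\partial$ be the components of $d$ of bidegrees $(1,0)$ and $(0,1)$. The identity $d=\partial+\bar\partial$ and the first order K\"ahler identities, such as $[\omega\wedge{},\partial^*]=i\bar\partial$, are identities between symbols. They therefore hold up to terms of order zero that are linear in $d\Omega$.

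On a K\"ahler manifold one deduces formally from these identities and $d^2=0$ that $\Delta$ commutes with the type projections, with $\omega\wedge{}$ and with its adjoint. Here the same deduction gives these relations up to first order operators whose coefficients are linear in $d\Omega$ and $\nabla d\Omega$. Since $\pi$ is a universal polynomial in those algebraic operators,
\begin{equation}\label{eq:comm}
\|[\Delta,\pi]u\|_0\le C\epsilon\|u\|_2 .
\end{equation}

\begin{lem}\label{lem:linear}
Put $\cK=2\Pi_Vd^*G$. For every exact complex $(n+1)$-form $\beta$,
\[\|\cK\beta\|_1\le C\Lambda\|\beta\|_0,\qquad \|\beta-d\cK\beta\|_0\le C\big(\Lambda\|\pi\beta\|_0+\Lambda^3\epsilon\|\beta\|_0\big).\]
\end{lem}
\begin{proof}
The first estimate follows from \eqref{eq:green}. Let $b=G\beta$. Then $db=0$, $\Delta b=\beta$ and $b=\Delta Gb$, so
\[\pi b=G\Delta\pi b+H\pi\Delta Gb=G\big(\pi\beta+[\Delta,\pi]b\big)-H[\Delta,\pi]Gb .\]
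By \eqref{eq:green} and \eqref{eq:comm},
\[E:=\|\pi b\|_2+\epsilon\|b\|_2\le C\big(\Lambda\|\pi\beta\|_0+\Lambda^3\epsilon\|\beta\|_0\big).\]
Write $\approx$ for equality up to an error of $\|\cdot\|_1$ norm at most $CE$.

Let $a=d^*b$ and $\hat a=a+c^{-1}{*a}$. Since $*a$ is exact, $d\hat a=\beta$. Also $\Pi_V\hat a=\cK\beta$. It therefore suffices to prove that $\hat a\approx\Pi_V\hat a$.

Let $b'=b-\pi b$, a section of $W$, and let $b''$ be its $(n-1,2)$ part. We have $a\approx\partial^*b'+\bar\partial^*b'$. The right-hand side has components of types $(n,0)$, $(n-1,1)$ and $(n-2,2)$ only, and the last of these is $\partial^*b''$. As $\omega\wedge b''=0$,
\[\omega\wedge\partial^*b''\approx i\bar\partial b''\approx i(db')^{n-1,3}=-i(d\pi b)^{n-1,3}\approx0 .\]
So the $(n-2,2)$ component is primitive up to an error of the allowed size. Thus $a-\Pi_Va$ lies in \eqref{eq:minus} up to such an error, and $1+c^{-1}{*}$ annihilates \eqref{eq:minus}.
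\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Choose a standard coframe $dz_j$ at a point. For a small complex symmetric matrix $\varphi$, the form
\[\det(1-\varphi\bar\varphi)^{-1/2}\bigwedge_j\Big(dz_j+\sum_k\varphi_{jk}\,d\bar z_k\Big)\]
again defines an $SU(n)$ structure with $\omega$. Its term $\alpha$ linear in $\varphi$ runs isomorphically over $V$. We may thus write it as
\[\Omega(\alpha)=\Omega+\alpha+Q(\alpha),\]
where $Q$ is a fixed smooth $SU(n)$-equivariant map vanishing to second order at $0$.

Let $\alpha$ be a small section of $V$ and $\beta=d\Omega(\alpha)$. With respect to the almost complex structure of $\Omega(\alpha)$, the form $\beta$ has types $(n,1)$ and $(n-1,2)$. Moreover $\omega\wedge\beta=d(\omega\wedge\Omega(\alpha))=0$. So $\beta$ lies in the bundle $W$ of the new structure, which depends smoothly on $\alpha$. Hence
\begin{equation}\label{eq:type}
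\|\pi\beta\|_0\le C\|\alpha\|_0\|\beta\|_0 .
\end{equation}

Define smooth sections by $\alpha_0=0$ and $\alpha_{j+1}=\alpha_j-\cK\beta_j$, where $\beta_j=d\Omega(\alpha_j)$. Then
\[\beta_{j+1}=(\beta_j-d\cK\beta_j)+d\big(Q(\alpha_{j+1})-Q(\alpha_j)\big).\]
Every $\beta_j$ is exact, so Lemma \ref{lem:linear} and \eqref{eq:type} give
\[\|\beta_{j+1}\|_0\le C\big(\Lambda\|\alpha_j\|_1+\Lambda\|\alpha_{j+1}\|_1+\Lambda^3\epsilon\big)\|\beta_j\|_0 .\]
If $\epsilon_0$ is small, it follows by induction that $\|\beta_j\|_0\le2^{-j}\|d\Omega\|_0$ and $\|\alpha_j\|_1\le C\Lambda\|d\Omega\|_0$. So $\alpha_j$ converges in $C^{1,1/2}$ to a solution of
\begin{equation}\label{eq:closed}
d\alpha+dQ(\alpha)=-d\Omega .
\end{equation}

The symbol of $d$ is injective on $V$: if $\xi$ is real and $\xi\wedge\alpha=0$, then $*\alpha=c\alpha$ gives $\iota_\xi\alpha=0$ as well. As $\alpha$ is small, \eqref{eq:closed} can be read as a linear first order system for $\alpha$ with injective symbol, whose coefficients are smooth functions of $\alpha$ and the torsion. Local Schauder estimates for such systems show inductively that $\alpha$ is smooth and that $\|\alpha\|_{k+1}\le C_k(\|d\Omega\|_k+\|\alpha\|_0)$. We take $\Omega'=\Omega(\alpha)$.
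\end{proof}

\subsection{The ambient gluing theorem}
\begin{thm}\label{thm:ambient}
Every matching pair $(M_1,M_2)$ has an admissible family with $\omega^T=\gamma_T(\omega)$, defined for all large $T$.
\end{thm}
\begin{proof}
The patched forms are a Calabi--Yau structure away from the supports of $d\chi_T$. On those supports they are exponentially close to $(\tilde\Omega,\tilde\omega)$. So $\gamma_T(\omega)$ is symplectic. At each point, project $\gamma_T(\Omega)$ to the nearest form that makes an $SU(n)$ structure with $\gamma_T(\omega)$. The resulting form $\Omega_0$ is exponentially close to $\gamma_T(\Omega)$, so $d\Omega_0$ is exponentially small. The constants $B_j$ can be chosen independently of $T$, and $\Lambda$ is bounded by a power of $T$. Now apply Theorem \ref{thm:torsion}.
\end{proof}

\begin{prop}\label{prop:low}
If $n$ is $2$ or $3$, then \textup{(AG)} holds for every matching pair.
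\end{prop}
\begin{proof}
We repeat the iteration, taking as base point the Calabi--Yau structure $(\Omega,\omega)$ of Theorem \ref{thm:ambient}. Now $\epsilon=0$, and $H$ commutes with $\Pi_V$ and $\omega\wedge{}$. In particular $H\cK=0$. Let $\phi=\Im\gamma_T(\Omega)$. Starting from $z_0=1$ and $\alpha_0=0$, put
\[\Omega_j=z_j\Omega(\alpha_j),\qquad\beta_j=d\Omega_j,\qquad h_j=H(\Im\Omega_j-\phi).\]
By Lemma \ref{lem:patch}(i), $\omega\wedge h_j=-H(\omega\wedge\phi)=0$. So $h_j$ is a real primitive harmonic $n$-form. Because $n\le3$, we can write $h_j=\Im(\zeta_j\Omega+\kappa_j)$, with $\zeta_j\in\C$ and $\kappa_j$ a harmonic section of $V$, both bounded by $C\|h_j\|_0$. Set
\[z_{j+1}=z_j-\zeta_j,\qquad\alpha_{j+1}=\alpha_j-\cK\beta_j-\kappa_j .\]
Write $e_j=\|\beta_j\|_0+\|h_j\|_0$ and $m_j=|z_j-1|+\|\alpha_j\|_1$. Up to an error whose $\|\cdot\|_1$ norm is at most $C\Lambda(m_j+m_{j+1})e_j$, we have $\Omega_{j+1}=\Omega_j-\zeta_j\Omega-\kappa_j-\cK\beta_j$. Lemma \ref{lem:linear} and \eqref{eq:type} then give
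\[e_{j+1}\le C\Lambda^2(m_j+m_{j+1})e_j .\]
Since $e_0$ is exponentially small, the iteration converges for large $T$. The limit $(z,\alpha)$ solves \eqref{eq:closed}, so $\alpha$ is smooth, and $\alpha$ and $z-1$ are exponentially small. The structure $(z\Omega(\alpha),|z|^{2/n}\omega)$ satisfies (AG).
\end{proof}

\section{Special Lagrangians}\label{sec:SL}
\subsection{The equation}
Let $f\colon L\to M$ be an embedding of an oriented $n$-manifold in a Calabi--Yau $n$-fold, with $f^*\omega$ small. Then $v\mapsto a=f^*(\iota_v\omega)$ identifies normal fields with one-forms. We write $f_a=\exp_f(v)$ and call its image the \emph{graph of $a$}. For a closed form $\psi$ on $M$, put
\begin{equation}\label{eq:homotopy}
I_\psi(a)=\int_0^1f_{ra}^*\big(\iota_{\partial_rf_{ra}}\psi\big)\,dr,\qquad\text{so that}\quad dI_\psi(a)=f_a^*\psi-f^*\psi .
\end{equation}
This is a first order nonlinear operator in $a$, and its derivative at $0$ is $f^*(\iota_v\psi)$. If $f$ is special Lagrangian with phase $\theta$, then $f^*(\iota_v\Im e^{-i\theta}\Omega)=-{*a}$, as in \cite{McL}.

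Suppose that $f^*\omega=d\lambda$ and $f^*\Im(e^{-i\theta}\Omega)=d\nu$. Suppose also that $S$ is a linear operator on one-forms, with exact values, such that $d^*S=d^*$. Define
\begin{gather*}
A_1(a)=\lambda+I_\omega(a),\qquad A_2(a)=-{*}^{-1}\big(\nu+I_{\Im e^{-i\theta}\Omega}(a)\big),\\
P(a)=A_1(a)+S\big(A_2(a)-A_1(a)\big).
\end{gather*}
Then
\begin{equation}\label{eq:P}
dP(a)=f_a^*\omega,\qquad d^*P(a)=\pm{*f_a^*}\Im(e^{-i\theta}\Omega).
\end{equation}
So $f_a$ is special Lagrangian with phase $\theta$ exactly when $P(a)$ is closed and coclosed. The operators $A_i$ lose a derivative. However, \eqref{eq:P} and the Schauder estimate
\begin{equation}\label{eq:schauder}
\|u\|_2\le C(\|du\|_1+\|d^*u\|_1+\|u\|_1)
\end{equation}
show that $P$ maps $C^{2,1/2}$ smoothly to itself whenever $S$ is bounded on $C^{1,1/2}$.

\subsection{Deformation theory of matching pairs}
Let $\cM$ be the set of matching pairs of special Lagrangians. For $N=S^1\times X$, its manifold structure is given in \cite[Proposition 8.9]{T}. We give a short proof for general $N$.

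Fix a pair $(L_1,L_2)$, let $K_j$ be the components of $K$, and take $\delta>0$ small. Let $\cX^k$ be the Banach space of pairs of $C^{k,1/2}$ one-forms on $L_1$ and $L_2$ that converge at rate $\delta$ to the same translation invariant form on $\R\times K$. Let $\cH\subset\cX^2$ consist of the closed and coclosed pairs.

We use the following standard consequence of \cite{LM}. A $C^{0,1/2}$ function on $L_i$ which decays at rate $\delta$, and has integral zero on each component, is the Laplacian of a function converging at rate $\delta$ to a constant on each end. The differential of the solution is unique and depends boundedly on the data.

Let $w\in\cX^1$ have limit $h\,dt+w_K$. Let $c$ be the locally constant function given by the mean of $h$ on each $K_j$, and let $u_i^0$ be a function equal to $ct+G_Kd_K^*w_K$ on the ends of $L_i$. Then $d^*(w_i-du_i^0)$ decays. By Stokes' theorem it has integral zero on each component, so it equals $\Delta u_i'$ with $u'_i$ as above. Put $Sw=(d(u_i^0+u_i'))_{i=1,2}$. The limit of $Sw$ depends only on that of $w$. Hence $S$ is a bounded operator on $\cX^1$, with exact values and $d^*S=d^*$.

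Let $\Gamma$ be the graph whose vertices are the components of $L_1\sqcup L_2$ and whose edges are the $K_j$, oriented from $L_1$ to $L_2$. By Mayer--Vietoris, $H_1(L^T;\R)$ has a basis of $b=b^1(L^T)$ loops of two kinds.
\begin{itemize}
\item The \emph{short} loops are fixed loops in $L_1$ or $L_2$. They span the image of $H_1(L_1)\oplus H_1(L_2)$.
\item The \emph{long} loops consist of fixed paths in the $L_i$ joined by lines along the neck. Their signed crossing numbers $(m_j)$ form a basis of $H_1(\Gamma;\R)$.
\end{itemize}
Define an isomorphism $D_T\colon H^1(L^T)\to\R^b$ by taking the periods on the short loops, and the periods on the long loops divided by $2T$. For closed $w\in\cX^2$, the coefficient of $dt$ in the limit is a constant $c_j$ on each $K_j$. Define $D_\infty w\in\R^b$ by taking the periods on the short loops, and $\sum m_jc_j$ for each long loop.

The next lemma is a version of the gluing theorem for harmonic forms in \cite[Theorem 3.1]{Nor}.

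\begin{lem}\label{lem:D}
$D_\infty\colon\cH\to\R^b$ is an isomorphism.
\end{lem}
\begin{proof}
For $w\in\cH$, Stokes' theorem on each component shows that $(c_j\Vol K_j)$ is a cycle in $\Gamma$. If $D_\infty w=0$, it follows that $\sum c_j^2\Vol K_j=0$, so $c=0$. The short periods vanish, so $w_i=du_i$. The limit of $w$ is then exact and harmonic on $K$, so it is zero. Thus $u_i$ is a bounded harmonic function with decaying differential, and integration by parts gives $w=0$.

Any short periods are realised by some closed $w\in\cX^2$, and hence by $w-Sw\in\cH$. If $(c_j\Vol K_j)$ is a cycle, the solvability statement above gives harmonic functions $u_i$ asymptotic to $c_jt+\text{constant}$ on each end. The pair $(du_1,du_2)$ lies in $\cH$ and has zero short periods. Such pairs realise all values on the long loops, because $\sum m_jm_j'/\Vol K_j$ is an inner product on $H_1(\Gamma;\R)$.
\end{proof}

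\begin{prop}\label{prop:moduli}
$\cM$ is a manifold whose charts are smooth families. Its tangent space at $(L_1,L_2)$ is $\cH$.
\end{prop}
\begin{proof}
Take $\theta=0$ and $\lambda=\nu=0$. The operators $A_i$ have asymptotically translation invariant coefficients, so they map a neighbourhood of $0$ in $\cX^2$ smoothly to $\cX^1$. By \eqref{eq:P} and the weighted form of \eqref{eq:schauder}, $P$ maps it smoothly to $\cX^2$. We have $P(0)=0$, and the derivative of $P$ at $0$ is the identity. So the matching special Lagrangian graphs near $0$ form the manifold $P^{-1}(\cH)$. Elliptic regularity shows that they form a smooth family.

By Lemma \ref{lem:D}, $\cH$ does not change when $\delta$ is decreased, and so neither does the germ of this chart. Any smooth family through $(L_1,L_2)$ is locally a smooth family of graphs, and so maps smoothly into the chart. Hence the charts are compatible.
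\end{proof}

\section{The gluing map}\label{sec:map}
In this section and the next, $(\Omega^T,\omega^T)$ is any admissible family. We consider only pairs for which $L^T$ is connected, an open and closed condition in $\cM$. Define $\theta_T$ by $\int_{L^T}\Omega^T\in e^{i\theta_T}\R_{>0}$. By Lemma \ref{lem:patch}(ii), $\theta_T$ is exponentially small, and it is zero if the family satisfies (AG).

The form $f^*\Im(e^{-i\theta_T}\Omega^T)$ is exponentially small and has integral zero, so it is exact. Let $\nu$ be its coexact primitive, let $\lambda$ be as in Lemma \ref{lem:patch}, and let $S=dGd^*$. These choices define $P$ on $L^T$.

\begin{thm}\label{thm:glue}
For large $T$, the equation $P(a)=0$ has a unique exponentially small solution. Its graph $\cG_T(L_1,L_2)$ is special Lagrangian with phase $\theta_T$, and $\lambda+I_{\omega^T}(a)$ is exact. The threshold for $T$ and the estimates are uniform on compact subsets of $\cM$, and $\cG_T$ is continuous.
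\end{thm}
\begin{proof}
Near each point, $(f,e^{-i\theta_T}\Omega^T,\omega^T)$ is exponentially close to $(f_i,\Omega_i,\omega_i)$ for $i=1$ or $2$. So the tensor $a\mapsto f^*(\iota_v\Im e^{-i\theta_T}\Omega^T)+{*a}$ is exponentially small. Let $\eta$ be its $\|\cdot\|_2$ norm.

The expressions $A_i(a)-A_i(0)-a$ vanish at $a=0$ and have derivative $O(\eta)$ there. By \eqref{eq:P}, the same holds for $d$ and $d^*$ of $\mathcal R(a)=P(a)-P(0)-a$, and these too are first order differential operators in $a$. The norm of $S$ on $C^{1,1/2}$ is at most $C\Lambda(L^T)$. Hence \eqref{eq:schauder} gives, for small $a$ and $a'$,
\[\|\mathcal R(a)-\mathcal R(a')\|_2\le C\Lambda\big(\eta+\|a\|_2+\|a'\|_2\big)\|a-a'\|_2 .\]
By \eqref{eq:green} and Lemma \ref{lem:gap}, $P(0)$ is exponentially small. So for a suitable fixed $q$ and all large $T$, the map $a\mapsto-P(0)-\mathcal R(a)$ is a contraction of the ball $\|a\|_2\le T^{-q}$. Its fixed point satisfies $\|a\|_2\le2\|P(0)\|_2$ and depends continuously on the pair.

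By \eqref{eq:P}, the graph is special Lagrangian, and $A_1(a)=S(A_1(a)-A_2(a))$ is exact. The special Lagrangian equations for $a$ are a small perturbation of $da=d^*a=0$, with an exponentially small inhomogeneous term. Local Schauder estimates therefore show that $a$ is smooth and exponentially small in every norm. All constants are locally uniform in smooth families.
\end{proof}

Together with Theorem \ref{thm:ambient}, this proves Theorem A.

\section{Flux and the proof of Theorem B}\label{sec:B}
\subsection{Flux coordinates}
Fix a pair $(L_1,L_2)$. The submanifold $L^T$ has a tubular neighbourhood of radius independent of $T$. On it, the radial homotopy formula extends $\lambda$ to a primitive $\varpi$ of $\omega^T$. If the graph $L'$ of $a$ is Lagrangian, we define
\[\Flux(L')=[\varpi|_{L'}]=[\lambda+I_{\omega^T}(a)]\in H^1(L^T).\]
By McLean's theorem \cite{McL}, the closed special Lagrangians in $M^T$ form a manifold whose tangent spaces are the spaces of harmonic one-forms. The derivative of $\Flux$ takes a harmonic form to its class, so $\Flux$ is a local diffeomorphism on this manifold \cite{Hit}. We need it to be injective on a neighbourhood that does not shrink with $T$.

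\begin{lem}\label{lem:unique}
There is $\rho_0>0$ such that, for all large $T$, a special Lagrangian graph over $L^T$ of $C^1$ norm less than $\rho_0$ is determined by its flux.
\end{lem}
\begin{proof}
Let $a'$ and $a''$ give two such graphs with the same flux, and put $a=a''-a'$. Both graphs have phase $\theta_T$, being homologous to $L^T$. Apply the homotopy formula along $f_{a'+ra}$ to $\omega^T$ and to $\Im(e^{-i\theta_T}\Omega^T)$. This gives closed forms $\alpha$ and $\beta$, of degrees $1$ and $n-1$. The class of $\alpha$ is the difference of the fluxes, so $\alpha$ is exact. Pointwise,
\[\alpha=a+O(\rho_0)|a|,\qquad\beta=-{*a}+O(\rho_0+\eta)|a| .\]
So for small $\rho_0$ we have $0=\int\alpha\wedge\beta\le-\frac12\int|a|^2$.
\end{proof}

\begin{prop}\label{prop:local}
There are a neighbourhood $\cB$ of $(L_1,L_2)$ in $\cM$, which may be taken arbitrarily small, and a constant $\rho_1>0$, such that the following hold for all large $T$. The map $\cG_T$ is a diffeomorphism from $\cB$ onto an open set, and this set contains every special Lagrangian graph over $L^T$ of $C^1$ norm less than $\rho_1$.
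\end{prop}
\begin{proof}
Let $\cB$ be a small coordinate ball, with coordinate $s\in\cH$. Let $f_{i,s}$ parametrise the corresponding pair, $f_s$ its patching, and let $\lambda_s$ be given by Lemma \ref{lem:patch}. For $\cB$ small and $T$ large, each $\cG_T(s)$ is a graph over $L^T$ of $C^1$ norm less than $\rho_0$. The exactness statement in Theorem \ref{thm:glue} and the homotopy formula for $\varpi$ give
\[\Flux(\cG_T(s))=[f_s^*\varpi-\lambda_s].\]
Thus $\Phi_T=D_T\circ\Flux\circ\cG_T$ is smooth, and $\Phi_T(0)=0$. By Cartan's formula,
\[\partial_s\Phi_T=D_T\big[f_s^*(\iota_{\partial_sf_s}\omega^T)-\partial_s\lambda_s\big].\]
On the two halves of $L^T$, the form in brackets is exponentially close to the closed matching pair $w_s=(f_{i,s}^*(\iota_{\partial_sf_{i,s}}\omega_i))_{i=1,2}$. Its period on a long loop is therefore $2T\sum m_jc_j+O(1)$. So $\partial_s\Phi_T\to D_\infty w_s$ uniformly on $\cB$.

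The limit is continuous in $s$, and at $s=0$ it is the isomorphism of Lemma \ref{lem:D}. After shrinking $\cB$ independently of $T$, it follows that $\Phi_T$ is a diffeomorphism onto an open set containing a ball about $0$ of fixed radius. Since $\cG_T$ is continuous and $\Flux$ is a local diffeomorphism, $\cG_T|_\cB$ is a diffeomorphism onto an open set.

Let $L'$ be a special Lagrangian graph of $C^1$ norm less than $\rho_1$. The long loops have length $O(T)$, so $|D_T\Flux(L')|\le C\rho_1+o(1)$. For small $\rho_1$, this point is $\Phi_T(s)$ for some $s\in\cB$. Then $L'=\cG_T(s)$ by Lemma \ref{lem:unique}.
\end{proof}

\subsection{Control in the neck}
By a \emph{special Lagrangian integral cycle} we mean a closed integral current calibrated by $\Re(e^{-i\theta}\Omega^T)$ for some $\theta$. We use the compactness theorem for such currents. We also use the consequence of Allard's theorem that they converge smoothly wherever their limit is smooth with multiplicity one. For both, see \cite{Sim}.

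\begin{prop}\label{prop:neck}
Let $T_j\to\infty$, and let $L'_j$ be special Lagrangian integral cycles in $M^{T_j}$, homologous to $L^{T_j}$, which converge as currents to $L_i$ on compact subsets of $M_i$ for $i=1,2$. Then for large $j$, $L'_j$ is a graph over $L^{T_j}$, and its $C^1$ norm tends to zero.
\end{prop}
\begin{proof}
We write $T=T_j$. The convergence on compact subsets of $M_i$ is smooth. By the homology assumption, $L'_j$ has phase $\theta_T$ and mass $\Vol(L^T)+o(1)$. So for fixed large $R$, its mass in the region $R\le t\le2T-R$ is at most
\[(2T-2R)\Vol K+Ce^{-\delta R}+o(1).\]

We first show that limits taken in the neck are cylinders. The form $\psi=dt\wedge\iota_{\partial_t}\Re\tilde\Omega$ is a calibration on $\R\times N$, and it calibrates $\R\times K$. Let $m$ be the mass measure of $L'_j$ in the cylindrical metric, and let $m_\psi\le m$ be the signed measure obtained by evaluating $\psi$ on $L'_j$. As $L'_j$ is a cycle and $\iota_{\partial_t}\Re\tilde\Omega$ is closed, $t_*m_\psi=\Vol(K)\,dt$. The true mass measure is at least $(1-\varepsilon(t))m$, where $\varepsilon(t)=C(e^{-\delta t}+e^{-\delta(2T-t)})$. Therefore
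\[\int_{R\le t\le2T-R}(1-\varepsilon)\,d(m-m_\psi)\le Ce^{-\delta R}+o(1).\]
Suppose that $t_j\to\infty$ and $2T-t_j\to\infty$. Since $R$ is arbitrary, the translates of $L'_j$ by $-t_j$ subconverge to an integral cycle in $\R\times N$ calibrated by both $\psi$ and $\Re\tilde\Omega$. Its tangent planes contain $\partial_t$, so it is translation invariant.

Now fix a small $\rho>0$. Let $t_j\le2T$ be maximal such that, on the part of $M^T$ with $t<t_j$, the cycle $L'_j$ is a graph over $L^T$ with multiplicity one and $C^1$ norm at most $\rho$. Convergence on $M_1$ gives $t_j\to\infty$. If $2T-t_j$ is bounded, then convergence on $M_2$ shows that all of $L'_j$ is such a graph for large $j$. It remains to exclude a subsequence with $2T-t_j\to\infty$.

Along such a subsequence, take a limit of translates as above. It is the graph over $\R\times K$ of a translation invariant form $\tilde a$ with $C^1$ norm at most $\rho$. It is therefore smooth, and the convergence is smooth. By the maximality of $t_j$, we have $\tilde a\ne0$.

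Let $a$ be the form giving $L'_j$ for $t<t_j$. By \eqref{eq:homotopy}, the differentials of $I_{\omega^T}(a)$ and $I_{\Im e^{-i\theta_T}\Omega^T}(a)$ are exponentially small. So the periods of these forms on cycles in $\{t\}\times K$ vary by $o(1)$ for $R\le t<t_j$. At $t=R$ they tend to zero. Hence the limits $\alpha=I_{\tilde\omega}(\tilde a)$ and $\beta=I_{\Im\tilde\Omega}(\tilde a)$ are closed, translation invariant, and exact on $K$.

Write $\alpha=h\,dt+\alpha_K$ and $\beta=dt\wedge\beta'+\beta_K$. Then $h$ and $\beta'$ are closed on $K$, while $\alpha_K$ and $\beta_K$ are exact. So $\int_{[0,1]\times K}\alpha\wedge\beta=0$. But, as in Lemma \ref{lem:unique}, this integral is at most $-\frac12\int|\tilde a|^2$. Thus $\tilde a=0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem B}
\begin{thm}[Theorem B]\label{thm:B}
Let $\cU\subset\cM$ be a relatively compact open set of pairs with $L^T$ connected. For large $T$, $\cG_T$ is a diffeomorphism from $\cU$ onto an open subset of the moduli space of special Lagrangians in $M^T$. If $(L_1,L_2)\in\cU$ and $L'_j$ is as in Proposition \ref{prop:neck}, then for large $j$ we have $L'_j=\cG_{T_j}(s_j)$ with $s_j\to(L_1,L_2)$.
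\end{thm}
\begin{proof}
Cover $\overline\cU$ by finitely many of the sets $\cB$ of Proposition \ref{prop:local}. This shows that $\cG_T$ is a local diffeomorphism for large $T$.

Suppose that $\cG_{T_j}(s_j)=\cG_{T_j}(s_j')$, with $s_j\ne s'_j$ and $T_j\to\infty$. We may assume that $s_j\to s$ and $s'_j\to s'$ in $\overline\cU$. On compact subsets of $M_1$ and $M_2$, the glued submanifolds converge both to $s$ and to $s'$, so $s=s'$. This contradicts the injectivity in Proposition \ref{prop:local} at $s$.

The last assertion follows from Propositions \ref{prop:neck} and \ref{prop:local}, since $\cB$ may be taken arbitrarily small.
\end{proof}

\section{The phases in higher dimensions}\label{sec:counter}
A closed special Lagrangian in $M_1$ is a matching pair with $L_2$ empty. The phase of its gluing is the argument of its $\Omega^T$-period, and under (AG) this period is real and positive. The following result therefore completes the proof of Theorem C.

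\begin{thm}\label{thm:counter}
For each $n\ge4$ there is a matching pair $(M_1,M_2)$, with cross-section of the form $S^1\times X$, and there are six closed special Lagrangians of phase zero in $M_1$, with the following property. For any family of Calabi--Yau structures $(\Omega^T,\omega^T)$ exponentially close to the patched forms, and all large $T$, the six periods of $\Omega^T$ do not have a common argument. If $n\ge5$, the six submanifolds can be chosen disjoint.
\end{thm}

The example is the product of a torus with a threefold modelled on Schoen's fibre products of rational elliptic surfaces \cite{Sch}. After gluing, the modulus of an elliptic curve factor of $M_1$ is forced to vary slightly from point to point. Two spheres in different places then see different moduli.

\subsection{The example}
Let $g(w)=-(w^2-1)(w^2-4)(w^2+1)$. For small $\varepsilon>0$, the equation
\[q^2=p^3-p^2+\varepsilon g(w)\]
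defines a rational elliptic surface over the $w$-sphere. It has twelve irreducible nodal fibres, and a smooth fibre $E_1$ at $w=\infty$. Let $R_1$ be the complement of $E_1$, and let $\sigma_1$ be a positive multiple of $dw\wedge dp/q$. The part of the real locus with $p<2/3$ consists of two spheres $\Sigma_1$ and $\Sigma_2$, lying over $[1,2]$ and $[-2,-1]$.

Let $R_2$ be the complement of a smooth fibre $E_2$ in another rational elliptic surface. We choose it so that, in a base coordinate $z$ centred at $E_2$, the modulus $\tau_2(z)$ of the fibre has $\tau_2'(0)\ne0$. Both $R_i$ have $b^1=0$.

By \cite[Theorem D and the remark following it]{HHN}, each K\"ahler class on the compact surface gives an asymptotically cylindrical Calabi--Yau structure on $R_i$ with cross-section $S^1\times E_i$. The length of the circle is set by the scale of the holomorphic two-form $\sigma_i$, and we take both lengths to be $2\pi$. On $R_1$ we use a class that is anti-invariant under complex conjugation. Conjugation is then an isometry, by the uniqueness theorem \cite[Theorem E]{HHN}; see \cite[Proposition 3.11]{T}. So $\Sigma_1$ and $\Sigma_2$ are special Lagrangian with phase zero.

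Give each $E_i$ its limiting flat structure, with coordinate $\zeta_i$. After reversing $t$ and the circle on the end of $R_2$, the threefolds
\[Y_1=(R_1\times E_2,\ \sigma_1\wedge d\zeta_2),\qquad Y_2=(E_1\times R_2,\ d\zeta_1\wedge\sigma_2)\]
match. Write $E_2=\C/(\Z e_1+\Z e_2)$ and $\zeta_2=xe_1+ye_2$. Let
\[Z=\C/(\Z\bar e_1+\Z\bar e_2)\times(\C/\Z[i])^{n-4},\qquad M_i=Y_i\times Z .\]

For $e\in\{e_1,e_2,e_1+e_2\}$, we also write $e$ for a circle in $E_2$ in that direction. Let $P_e\subset Z$ be the product of a circle in the direction $\bar e$ with real circles in the other factors. The six submanifolds $\Sigma_k\times e\times P_e$ are special Lagrangian with phase zero. If $n\ge5$, we make them disjoint by translating the last circle differently for each $e$.

\subsection{Proof of Theorem \ref{thm:counter}}
\subsubsection*{Step 1: reduction to a threefold}
We have $M^T=Y^T\times Z$, and $b^1(Y^T)=0$ by Mayer--Vietoris. By \eqref{eq:green} and Lemma \ref{lem:gap}, the harmonic one-forms for $(\Omega^T,\omega^T)$ differ from the constant forms on $Z$ by differentials of exponentially small functions. By Bochner's theorem they are parallel.

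Hence $\Omega^T$ is the product of a parallel three-form $\Omega'$ and a parallel $(n-3)$-form whose class is pulled back from $Z$. A fibre of the Albanese map is an exponentially small graph over $Y^T$, and it inherits a Calabi--Yau structure $(\Omega',\omega')$. We call this threefold $Y'$ and identify it with $Y^T$. Its structure converges to that of $Y_i$ on compact subsets of $Y_i$. Also $h^{0,1}(Y')=0$, and so $h^{0,2}(Y')=0$ by Serre duality.

Put $\Pi_k(e)=\int_{\Sigma_k\times e}\Omega'$, which is additive in $e$. Suppose that the six periods have a common argument. Then $\Pi_1(e)/\Pi_2(e)$ is real for $e=e_1$, $e_2$ and $e_1+e_2$. As $\Pi_2(e_1)$ and $\Pi_2(e_2)$ are independent over $\R$, these three ratios are equal. So it suffices to prove that, for large $T$,
\begin{equation}\label{eq:goal}
\frac{\Pi_1(e_2)}{\Pi_1(e_1)}\ne\frac{\Pi_2(e_2)}{\Pi_2(e_1)} .
\end{equation}

\subsubsection*{Step 2: a pencil of tori}
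Let $X$ be a smooth fibre of $Y_1\to\C$ or of the corresponding map on $Y_2$. All these tori are isotopic in $Y^T$ to $E_1\times E_2$. The map $H_3(X;\R)\to H_3(Y^T;\R)$ is zero, since each circle in $E_i$ bounds in $R_i$. So $\Omega'$ is exact near $X$.

The torus $X\times\{0\}$ is coassociative in $Y_i\times\R$, for the $G_2$ form $ds\wedge\omega+\Re\Omega$. By \cite{McL}, the coassociative equation linearises to $d$ on self-dual two-forms. This maps onto the exact three-forms, with kernel of dimension $b^2_+(X)=3$. The kernel is accounted for by moving the fibre and translating in $\R$.

The implicit function theorem therefore gives, for large $T$, a unique nearby coassociative $X'$ for $ds\wedge\omega'+\Re\Omega'$ through a given point of $X\times\{0\}$. It is calibrated by $\frac12\omega'^2-ds\wedge\Im\Omega'$, and the second term is exact. So $X'$ is also calibrated by $\frac12\omega'^2$, which means that it is a complex surface in $Y'$.

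Taking the given points on fixed holomorphic sections, we obtain smooth families of distinct complex surfaces $X'_w$ and $X'_z$. Here $w$ ranges over any given compact set of regular values for $Y_1$, and $z$ over a neighbourhood of a small circle $|z|=r$ for $Y_2$. As $T\to\infty$, these families converge smoothly to the original fibres.

Differentiating the family gives a nowhere vanishing holomorphic section of the normal bundle of $X'$. Since $h^{0,1}(Y')=0$, the system $|X'|$ is thus a pencil without base points. It defines a map $\pi\colon Y'\to\mathbb P^1$ with connected fibres. Each $X'_w$ and $X'_z$ is homologous to $X'$, so $\pi^*\mathcal O(1)$ has degree zero on it and $\pi$ is constant on it. Having the same volume as $X'$, it is a whole smooth fibre.

\subsubsection*{Step 3: the modulus of $E_2$}
The fibres $X'_z$ with $|z|=r$ lie over an embedded circle in $\mathbb P^1$. Let $D$ be the closed disc bounded by this circle on the side of $Y_1$, and let $U=\pi^{-1}(D)$. The closed forms $dx$ and $dy$ extend from $Y_1$ over $U$.

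The class $[dx\wedge dy]$ extends over $Y^T$, because $b^1(R_2)=0$ makes $H^2(R_2)\to H^2(S^1\times E_2)$ surjective. The extension has type $(1,1)$, since $h^{0,2}(Y')=0$. A smooth fibre $F\subset U$ is a K\"ahler four-torus, so $H^2(F)=\bigwedge^2H^1(F)$. It follows that the plane spanned by $[dx]$ and $[dy]$ is invariant under the complex structure of $H^1(F;\R)$. So there is a unique non-real $\tau$ such that $[dx+\tau\,dy]$ has type $(1,0)$ on $F$.

The Hodge filtration varies holomorphically, so $\tau$ is holomorphic on the regular values in $D$. It takes values in a half-plane, so it extends holomorphically over $D$. On $\partial D$ it converges in $C^1$ to $\tau_2(z)$, which embeds the circle $|z|=r$ if $r$ is small. By the argument principle, $\tau$ is injective on $D$ for large $T$.

Regard $\tau$ as a holomorphic function on $U$. Write $\tau=a_T+b_T\tau_T$, with constants $a_T$ and $b_T\ne0$, so that $\tau_T$ equals $0$ on $X'_0$ and $\frac12$ on $X'_{1/2}$. Let $\phi_T(w)$ be the value of $\tau_T$ on $X'_w$. We claim that $\phi_T(w)\to w$ locally uniformly on the regular values of $Y_1$.

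Each $\phi_T$ is injective. It is the restriction of the holomorphic submersion $\tau_T$ to a section that is holomorphic for the limiting complex structure. So it is quasiconformal, with dilatation tending to $1$ locally uniformly. The maps $\phi_T$ omit $\infty$ and fix two points. By the compactness theorem for quasiconformal maps \cite[Chapter II, \S\S4--5]{LV}, every sequence of them subconverges to an injective holomorphic function on $\C$ minus twelve points.

Apply the maximum principle to $\tau_T$ on the compact region enclosed by the fibres over a large circle in the $w$-plane. This shows that the limit is bounded near the twelve points. It is therefore entire and affine, and so it is the identity. This proves the claim.

\subsubsection*{Step 4: the periods}
Let $\xi=dx+\tau\,dy$. The form $\Omega'\wedge\xi$ is closed on $U$, as $\tau$ is holomorphic. We claim that its integral over $\Sigma_k\times E_2$ vanishes.

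The singular fibres of $R_1$ are irreducible and have intersection number zero with $\Sigma_k$. So $\Sigma_k$ is homologous to a cycle $C_k$ disjoint from them. We may take $C_k$ to lie over a finite graph in the regular values, since the regular values retract onto such a graph. After a small isotopy, $C_k\times E_2$ then lies over a graph in the regular values of $\pi$.

Over those regular values, choose a smooth function $u$ such that $\xi-du$ has type $(1,0)$ on every fibre. The $(0,1)$ part of $\xi-du$ is then a multiple of $d\bar\pi$. So $\Omega'\wedge(\xi-du)$ is divisible by $d\pi\wedge d\bar\pi$, and vanishes over the graph. The remaining term $\Omega'\wedge du$ is exact. This proves the claim.

Orient $E_2$ by $dx\wedge dy$. The integrals of $\Omega'\wedge dx$ and $\Omega'\wedge dy$ over $\Sigma_k\times E_2$ are $-\Pi_k(e_2)$ and $\Pi_k(e_1)$. The claim thus gives
\[\frac{\Pi_k(e_2)}{\Pi_k(e_1)}=a_T+b_T\,\frac{\int_{C_k\times E_2}\tau_T\,\Omega'\wedge dy}{\int_{C_k\times E_2}\Omega'\wedge dy}.\]
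By Step 3, and because $w\sigma_1$ is closed, the last quotient converges to
\[\frac{\int_{C_k}w\sigma_1}{\int_{C_k}\sigma_1}=\frac{\int_{\Sigma_k}w\sigma_1}{\int_{\Sigma_k}\sigma_1}.\]
Now $\sigma_1$ restricts to a volume form on $\Sigma_k$. So this number lies in $[1,2]$ for $k=1$, and in $[-2,-1]$ for $k=2$. Since $b_T\ne0$, we obtain \eqref{eq:goal} for all large $T$.\qed

\end{document}
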